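\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Ground state energy with noncompact boundary]{The ground state energy of asymptotically hyperbolic initial data sets with noncompact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least energy of an asymptotically hyperbolic initial data set whose conformal infinity is a flat slab and whose noncompact boundary carries a tension $T\in(-1,1)$. We assume dominant energy conditions in the interior and along the boundary, and that the periodic directions of the slab extend to the interior. Below an explicit critical tension the least energy is negative and is attained by a domain in the anti-de Sitter soliton. From the critical tension on, it is zero. This establishes the analogue of the Horowitz--Myers conjecture for the AdS/BCFT correspondence in dimensions $3\le n\le 7$, with neither time-symmetry nor a spin structure.
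\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive mass theorem identifies a ground state: among the initial data sets that share a given behavior at infinity and obey a dominant energy condition (DEC), a distinguished one has the least energy. The asymptotically flat theorem of Schoen--Yau \cite{SY1} and Witten \cite{Wi} has hyperbolic counterparts \cite{Wa,CH,Ma,ACG}, and dimensional restrictions in the non-spin theory have recently been lifted \cite{BW,HKLZ}. Manifolds with a noncompact boundary were first treated in the time-symmetric case \cite{ABdL,AdL1}. Almaraz, de Lima and Mari \cite{AdLM} then found the DECs to be imposed along such a boundary and proved spacetime mass inequalities for spin manifolds. They asked whether the spin assumption can be removed, and suggested marginally outer trapped surfaces (MOTS) as a tool. Boundaries with nonzero mean curvature at infinity appear in \cite{AdL2}, for time-symmetric spin data. In all of these results the ground state has constant curvature.

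One motivation for this line of work is the AdS/BCFT correspondence \cite{Ta}, where the noncompact boundary is a brane with a prescribed tension $T$. After the half-space, its basic example is a field theory confined between two parallel walls. Fujita, Takayanagi and Tonni \cite{FTT} proposed that the vacuum of this theory is dual to a domain in the anti-de Sitter soliton, bounded by one brane that joins the two walls. The domain ceases to exist at a critical tension \cite{MTU}. Its energy is negative, and it is the value taken for the holographic Casimir energy, for instance in \cite{Mia}. The proposal presupposes that no admissible initial data set has lower energy. Without a boundary, the corresponding statement is the conjecture of Horowitz and Myers \cite{HM}, which Brendle and Hung \cite{BH} proved for manifolds of dimension $3\le n\le7$ with scalar curvature at least $-n(n-1)$. Doubling relates the two problems when $T=0$, but not when $T\neq0$. In the latter case we know of no earlier lower bound for the energy.

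In this paper we prove the sharp bound for every tension in $(-1,1)$ and for general initial data; see Theorems \ref{main} and \ref{sharp}. In particular, the soliton domain minimizes energy whenever it exists, and the energy is nonnegative whenever it does not. The boundary condition is the tangential DEC of \cite{AdLM}, shifted by the tension. As in \cite{BH}, we descend to a surface with a weight and apply the Gauss--Bonnet theorem with a multiplier. Two new ingredients are needed. First, the multiplier in \cite{BH} is a function of the distance to infinity, and this is not sharp for $T>0$. We use instead the arrival time of a front that travels faster along the brane than in the interior. Second, the first step of the descent must be a MOTS, and there are no barriers to produce one. We create them on a cyclic cover by boosting the normal frame of a large cutoff hypersurface. The boost is chosen so that its cost in the boundary DEC cancels the momentum of the data.

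Two questions remain open. We do not classify the data attaining equality. We also do not treat $n\ge 8$, where our hypersurfaces may be singular; the methods of \cite{BW,BZ} may be relevant there.

The paper is organized as follows. Section \ref{state} contains the definitions and the main theorems. In Section \ref{energy} we compare our energy with that of \cite{AdLM} and describe the ground states. The inequality for surfaces is proved in Section \ref{surfaces}, and the descent is carried out in Section \ref{descent}. Section \ref{proofmain} completes the proof. The Appendix explains how to boost a boundary.

\section{Statement of results}\label{state}

Let $n\ge3$. An \emph{initial data set} $(M,g,h,\Sigma)$ consists of a smooth oriented Riemannian $n$-manifold $(M,g)$ with boundary $\Sigma$ and a smooth symmetric $2$-tensor $h$. With cosmological constant $-n(n-1)/2$, the energy and momentum densities are
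\[
\rho=\tfrac12\left(R_g+n(n-1)-|h|^2+(\tr h)^2\right),\qquad J=\dv h-d\tr h .
\]
On any boundary, $\eta$ denotes the \emph{outward} unit normal, $H=\dv\eta$ the mean curvature, and $p$ the restriction of $h(\eta,\cdot)$ to the tangent space of the boundary. We fix $T\in(-1,1)$ and set
\[
\lambda=\frac{T}{\sqrt{1-T^2}},\qquad \vartheta_0=\arccos T .
\]

\begin{definition}\label{dec}
The data satisfy the \emph{DECs with tension $T$} if
\begin{equation}\label{decs}
\rho\ge|J|\ \text{ in }M,\qquad H-(n-1)T\ge|p|\ \text{ on }\Sigma .
\end{equation}
\end{definition}

For $T=0$, the second inequality is the tangential boundary DEC of \cite{AdLM}. For $h=0$, the conditions read $R_g\ge-n(n-1)$ and $H\ge(n-1)T$.

We next describe the reference space. Let $(\T,\gamma)$ be a flat torus of dimension $n-2$, let $L>0$, and consider the slab $X=[0,L]\times\T$ with the metric $dx^2+\gamma$. We write $y^A$ for orthonormal linear coordinates on $X$, one of which is $x$. Set
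\[
W=\{(z,x);\ z>0,\ -\lambda z\le x\le L+\lambda z\}\times\T,\qquad b=z^{-2}(dz^2+dx^2+\gamma).
\]
The metric $b$ is hyperbolic, and the two \emph{sides} $x=-\lambda z$ and $x=L+\lambda z$ are umbilic with $H=(n-1)T$. The conformal infinity $z=0$ is $X$.

\begin{definition}\label{asym}
We say that $(M,g,h,\Sigma)$ is \emph{asymptotic to the slab $X$ with tension $T$} if $M$ is connected and complete as a metric space, and a closed subset $M_{\rm ext}\subset M$ is identified with $W\cap\{z\le z_0\}$ for some small $z_0$. The sides must correspond to $\Sigma\cap M_{\rm ext}$, and $\{z=z_0\}$ to the frontier of $M_{\rm ext}$. We further require the following.
\begin{enumerate}
\item For some $\tau\in[0,1)$, with $\varrho=z+\min\{|x|,|L-x|\}$,
\begin{equation}\label{decay}
|g-b|_b+|\nabla_b(g-b)|_b+|h|_b\le Cz^n\varrho^{-\tau}.
\end{equation}
\item Let $X_z$ be a level set of $z$, with unit normal $\nu_z$ pointing to infinity and mean curvature $H_z$. Then the limits
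\[
\mathfrak e=\lim_{z\to0}2z^{-n}(n-1-H_z),\qquad \mathfrak p_A=\lim_{z\to0}z^{-n}h(\nu_z,z\partial_A)
\]
exist, locally uniformly in the interior of $X$.
\end{enumerate}
The \emph{energy} of the data is $E=\int_X\mathfrak e$.
\end{definition}

By \eqref{decay}, both $\mathfrak e$ and $\mathfrak p$ are integrable. The usual expansion $g=b+z^{n-2}Q+\cdots$, with the analogous one for $h$, is the case $\tau=0$. We allow $M$ to have other ends and $\Sigma$ to have other components.

The ground state energy is expressed through
\begin{equation}\label{ell}
I(T)=\int_0^{\pi/2}\left(1+\lambda^2\sec^2\omega\right)^{\frac12-\frac1n}d\omega,\qquad
\ell(T)=\frac4n\begin{cases}I(T),&T\le0,\\ \pi-I(T),&T\ge0.\end{cases}
\end{equation}
The function $\ell$ is continuous and decreases strictly from $+\infty$ to $-\infty$, with $\ell(0)=2\pi/n$. It therefore has a single zero $T_*\in(0,1)$, the \emph{critical tension}. We write $\ell_+=\max\{\ell,0\}$.

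\begin{theorem}\label{main}
Let $3\le n\le7$ and $|T|<1$. Let $(M,g,h,\Sigma)$ be asymptotic to the slab $[0,L]\times\T$ with tension $T$ and satisfy \eqref{decs}. Assume that the projection $M_{\rm ext}\to\T$ extends to a continuous map $M\to\T$. Then
\begin{equation}\label{mainineq}
E\ \ge\ -\,\frac{\ell_+(T)^n}{L^{n-1}}\,|\T| .
\end{equation}
In particular, $E\ge0$ if $T\ge T_*$. Moreover, $E\ge0$ for every $T$ if the two sides lie in different components of $\Sigma$.
\end{theorem}

\begin{theorem}\label{sharp}
For every $n$, $T$, $L$ and $\T$, equality in \eqref{mainineq} is attained under the above hypotheses. For $T<T_*$ it is attained by a domain in the anti-de Sitter soliton (or, for $T<0$, in a covering of part of it). For $T\ge T_*$ it is attained by $(W,b)$.
\end{theorem}

\begin{remark}
The hypothesis on the projection is the one used in \cite{BH}, and it cannot be dropped. Take $T=0$ and a soliton in which a circle factor of $\T$, of length $L'$, bounds a disc. Its portion $0\le x\le L$ has energy $-L|\T|(4\pi/nL')^n$, which violates \eqref{mainineq} when $L'<2L$.
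\end{remark}

\section{The energy and the ground states}\label{energy}

We first check that $E$ agrees with the flux used in \cite{CH,AdLM} for the static potential $V=1/z$. Put $f=g-b$ and $e_0=-z\partial_z$, and let
\[
\mathbb U(V,f)=V(\dv_bf-d\tr_bf)-f(\nabla V,\cdot)+\tr_bf\,dV .
\]

\begin{proposition}
Under Definition \ref{asym}, $E=\lim_{z\to0}\int_{X_z}\mathbb U(V,f)(e_0)$.
\end{proposition}

\begin{proof}
We have $\nabla V=Ve_0$, and the principal curvatures of $X_z$ in $b$ equal $1$. The linearization of the mean curvature then gives
\[
\mathbb U(V,f)(e_0)=2V(n-1-H_z)-V\dv_{X_z}\big(f(e_0,\cdot)^\top\big)+O(z^{2n-2\tau-1}).
\]
The first term integrates to $E+o(1)$, by dominated convergence. The second integrates to a term on $\partial X_z$ of size $O(z^{1-\tau})$, and the error integrates to $O(z^{n-2\tau})$.
\end{proof}

The edge integral in the energy of \cite{AdLM} is also $O(z^{1-\tau})$, so it does not contribute here. We shall need a second expression for $I$: for $T\ne0$,
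\begin{equation}\label{Ialt}
I(T)=|T|\int_{|T|}^1(1-F^2)^{-\frac{n-1}{n}}\frac{dF}{F\sqrt{F^2-T^2}} .
\end{equation}
Indeed, the substitution $(1-F^2)^{-1}=1+\lambda^2\sec^2\omega$ turns $|T|\,dF/(F\sqrt{F^2-T^2})$ into $(1-F^2)^{1/2}d\omega$.

\begin{proof}[Proof of Theorem \ref{sharp}]
If $T\ge T_*$, then $(W,b)$ is complete and has $E=0$. For $T<T_*$ we recall the construction of \cite{FTT}. The soliton is
\[
g_0=\frac{dr^2}{r^2F^2}+r^2F^2dx^2+r^2\gamma,\qquad F=\sqrt{1-r^{-n}},\quad r\ge1,\quad x\in\R/\tfrac{4\pi}n\Z .
\]
It is a smooth metric on $\R^2\times\T$ with scalar curvature $-n(n-1)$. We take $h=0$. For $T=0$ we keep the half $|x|\le\pi/n$. For $T\ne0$, define $r_*$ by $F(r_*)=|T|$ and set
\[
U=\{r\ge r_*,\ |x|\le x_T(r)\},\qquad x_T(r)=\int_{r_*}^r\frac{|T|\,dr}{r^2F^2\sqrt{F^2-T^2}} .
\]
By \eqref{Ialt}, $2x_T(\infty)=4I(T)/n$. For $T<0$ we keep $U$, regarding $x$ as a real coordinate. For $0<T<T_*$ the width of $U$ is less than the period, and we keep the closure of its complement in the soliton.

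In each case the width at infinity is $\ell(T)$, and the outward normal has radial component $T/F$. The principal curvatures in the directions of $\T$ are then $F\cdot T/F=T$. The remaining one is $\frac{d}{dr}(rF\cdot T/F)=T$. So \eqref{decs} holds.

With $z=1/r$, the boundary differs from the sides of $W$ by $O(z^{n+1})$ in the $x$ direction. A change of $x$ of that order gives \eqref{decay} with $\tau=0$. Since $H_z=n-1+\frac12z^n+O(z^{2n})$, we have $\mathfrak e=-1$. Rescaling the coordinates by $L/\ell(T)$ gives width $L$ and $\mathfrak e=-(\ell(T)/L)^n$.
\end{proof}

\section{Weighted surfaces with boundary}\label{surfaces}

On a Riemannian manifold of dimension $k$, given a real number $N>k$ and a smooth function $\psi$, set
\[
R_{N,\psi}=R-2\Delta\psi-\frac{N-k+1}{N-k}|\nabla\psi|^2,\qquad H_\psi=H+\partial_\eta\psi .
\]
For $F>0$ define
\[
\alpha_T(F)=\arccos\big(\max\{-1,\min\{1,-T/F\}\}\big),
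\]
so that $\alpha_T(1)=\pi-\vartheta_0$. With $F_r=\sqrt{1-r^{-N}}$, let
\[
\Phi_{N,T}(\Lambda)=\sup_{R>1}\Big\{2\pi-(N-1)(1-F_R)\Lambda-\frac{2}{R^{N-1}}\int_1^R\alpha_T(F_r)\,d(r^{N-1})\Big\}.
\]
The main result of this section is the following.

\begin{theorem}\label{surf}
Let $N>2$ and $|T|<1$. Let $S$ be a compact connected surface with smooth boundary, and let $\Gamma\subset\partial S$ be a compact arc. Suppose that, at all points within distance $D$ of $\Gamma$,
\begin{equation}\label{surfhyp}
R_{N,\psi}\ge-N(N-1)\ \text{ in }S,\qquad H_\psi\ge(N-1)T\ \text{ on }\partial S\setminus\Gamma .
\end{equation}
\begin{enumerate}
\item[(a)] If all of $S$ is within distance $D$ of $\Gamma$, then
\[
\int_\Gamma\big(H_\psi-(N-1)\big)\le\Phi_{N,T}(|\Gamma|).
\]
\item[(b)] Otherwise,
\[
\int_\Gamma\big(H_\psi-(N-1)\big)\le2\vartheta_0+\epsilon(D)(1+|\Gamma|).
\]
Here $\epsilon(D)$ depends only on $D,N,T$, and tends to $0$ as $D\to\infty$, locally uniformly in $(N,T)$.
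\end{enumerate}
\end{theorem}

The next lemma shows how $\ell$ arises from $\Phi$.

\begin{lemma}\label{Phi}
The quantity $\Phi_{N,T}(\Lambda)$ is nonincreasing in $\Lambda$ and continuous in $N$. As $\Lambda\to\infty$ and $T'\to T$,
\[
\Phi_{n,T'}(\Lambda)\le2\arccos T'+\big(\tfrac12\ell_+(T)^n+o(1)\big)\Lambda^{1-n}.
\]
\end{lemma}

\begin{proof}
Monotonicity is clear. The expression in braces is continuous in $(N,R)\in(2,\infty)\times[1,\infty]$, which gives continuity in $N$. For $N=n$ it equals $2\vartheta_0-(n-1)(1-F_R)\Lambda+2C_RR^{1-n}$, where
\[
C_R=\alpha_T(1)+\int_1^R\big(\alpha_T(1)-\alpha_T(F_r)\big)\,d(r^{n-1}).
\]
The integrand is $O(r^{-n})$, so $C_R\to C_\infty$ locally uniformly in $T$. Integration by parts gives
\[
C_\infty=\alpha_T(0^+)+\int_1^\infty r^{n-1}d\alpha_T(F_r).
\]
Here $\alpha_T(0^+)$ is $0$, $\pi/2$ or $\pi$ according as $T$ is negative, zero or positive. Also $d\alpha_T=-T\,dF/(F\sqrt{F^2-T^2})$ for $F>|T|$, and $d\alpha_T=0$ for $F<|T|$. Hence $C_\infty=n\ell(T)/4$ by \eqref{Ialt}.

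Since $1-F_R\ge\frac12R^{-n}$, the expression exceeds $2\vartheta_0$ by at most $2C_RR^{1-n}-\frac{n-1}2\Lambda R^{-n}$. This is negative unless $R\ge c\Lambda$, in which case $C_R=C_\infty+o(1)$. Finally, for $C>0$,
\[
\sup_{R>0}\Big(2CR^{1-n}-\frac{n-1}{2}\Lambda R^{-n}\Big)=\frac12\Big(\frac{4C}{n}\Big)^n\Lambda^{1-n}.\qedhere
\]
\end{proof}

We turn to the proof of Theorem \ref{surf}. In the two cases we use, for $t>0$, the profiles
\begin{align*}
\text{(a)}&\quad F(t)=\tanh(Nt/2),& G(t)&=\cosh(Nt/2)^{2(N-1)/N},\\
\text{(b)}&\quad F(t)=1+t^{-2},& G(t)&=e^{(N-1)(t-1/t)} .
\end{align*}
The first pair is that of \cite{BH}. In case (b) we extend $G$ smoothly by zero. In both cases
\begin{equation}\label{profile}
G'=(N-1)FG,\qquad F'\ge\tfrac N2(1-F^2).
\end{equation}
Write $\alpha(t)=\alpha_T(F(t))$, and put $\alpha(t)=\pi/2$ for $t\le0$ in case (b).

For a function $u$ on $S$, let $\dot u$ be its derivative along $\partial S$ with respect to arc length. Where $\nabla u\ne0$, let $\nu=\nabla u/|\nabla u|$, and on $\partial S$ let $\alpha_u\in[0,\pi]$ be the angle between $\eta$ and $-\nu$. Terms containing $\nu$ or $\alpha_u$ are set to zero where $\nabla u=0$. In integrals over $S$ or $\partial S$, the functions $G$ and $G'$ are evaluated at $u$.

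\begin{lemma}\label{GB}
Let $u$ be smooth on $S$, and positive in case (a). Assume that $R_{N,\psi}\ge-N(N-1)$ wherever $G(u)>0$. With $u_0=\min u$ and $O_t=\{u\ge t\}$,
\begin{multline*}
\int_{\partial S}\big(GH_\psi-G'\partial_\eta u+G'\alpha_u|\dot u|\big)
+\int_S\Big(G'\nabla^2u(\nu,\nu)+\tfrac{N(N-1)}2G\,(|\nabla u|^2-1)\Big)\\
\le2\pi G(u_0)+2\pi\int_{u_0}^\infty G'(t)\chi(O_t)\,dt .
\end{multline*}
\end{lemma}

\begin{proof}
Let $K$ be the Gauss curvature, and let $t$ be a regular value of $u$ and of $u|_{\partial S}$. The Gauss--Bonnet theorem for $O_t$ reads
\[
\int_{O_t}K+\int_{\partial S\cap O_t}H-\int_{\{u=t\}}\dv\nu+\sum_{\partial S\cap\{u=t\}}\alpha_u=2\pi\chi(O_t).
\]
Multiply by $G'(t)$, integrate over $t>u_0$, and add $G(u_0)$ times the Gauss--Bonnet formula for $S$. Since $\chi(S)\le1$, the coarea formula shows that
\[
\int_S\big(GK-G'|\nabla u|\dv\nu\big)+\int_{\partial S}\big(GH+G'\alpha_u|\dot u|\big)
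\]
is at most the right-hand side in the statement. Almost everywhere, $|\nabla u|\dv\nu=\Delta u-\nabla^2u(\nu,\nu)$. Moreover,
\[
-\int_SG'\Delta u=\int_SG''|\nabla u|^2-\int_{\partial S}G'\partial_\eta u .
\]
Using the hypothesis, integrating $G\Delta\psi$ by parts and completing the square in $\nabla\psi$, we get
\[
\int_SGK\ge\int_{\partial S}G\partial_\eta\psi-\frac{N-1}2\int_SG\big((N-2)F^2|\nabla u|^2+N\big).
\]
It remains to note that $G''-\frac{(N-1)(N-2)}2F^2G\ge\frac{N(N-1)}2G$, by \eqref{profile}.
\end{proof}

We shall apply this to a smoothing of the following function. Fix a small $\eps>0$. Choose a smooth function $\hat\alpha:\R\to(\pi/2,\pi)$ that is constant on each component of the complement of a compact interval. We require it to be within $\eps$ of $\max\{\alpha,\pi/2\}$ wherever $\alpha$ is defined. Put $k=\sin\hat\alpha$, so that $0<\inf k\le\sup k<1$.

A \emph{route} is a finite concatenation of \emph{slow} pieces, which are rectifiable curves in $S$, and \emph{fast} pieces, which are arcs of $\partial S$. A route carries a value $t$. This value decreases at rate $1$ per unit length on slow pieces, and at rate $k(t)$ on fast pieces.

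Fix $l\in\R$ and $0<\eps_1\ll\eps$. Let $\Gamma_1$ be the $\eps_1$-neighborhood of $\Gamma$ in $\partial S$. Choose a smooth function $s_0\le l$ on $\partial S$ with $s_0=l$ on $\Gamma$ and $s_0<l-\diam S$ outside $\Gamma_1$. Let $s(x)$ be the supremum of the final values of routes that start at some $y\in\partial S$ with value $s_0(y)$ and end at $x$. Then $s$ is $1$-Lipschitz and $l-\diam S\le s\le l$.

\begin{lemma}\label{support}
The set $\{s\ge l-4\eps_1\}$ is connected. Near each $x\in S$ there is a smooth function $\varphi_x\le s$ with $\varphi_x(x)=s(x)$ and $|\nabla\varphi_x|\equiv1$. If $x\in\partial S$, one of the following holds:
\begin{enumerate}
\item $\alpha_{\varphi_x}(x)\le\pi-\hat\alpha(s(x))$;
\item $\alpha_{\varphi_x}(x)=\hat\alpha(s(x))$;
\item $x\in\Gamma_1$ and $s(x)\ge l-\eps_1$.
\end{enumerate}
If $x\in\Gamma$, then (3) holds and $\nabla\varphi_x(x)=\eta$.
\end{lemma}

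\begin{proof}
Since $\sup k<1$, there is $r_0>0$ with the following property. A slow path of length at most $r_0$ between distinct boundary points is strictly improved by replacing it with a fast arc. Since $\inf k>0$, nearly optimal routes have bounded length. So we may restrict to routes with boundedly many pieces, whose slow pieces are shortest paths. By compactness an optimal route to $x$ exists. Its slow pieces meet $\partial S$ at isolated points. It is thus a finite concatenation of fast arcs and of geodesic segments whose interiors avoid $\partial S$.

An optimal route starts in $\Gamma_1$, and its value at each of its points equals $s$. Since $s\ge l-\eps_1$ on $\Gamma_1$, the first assertion follows.

Suppose the route ends with a geodesic segment. Take a point $x_1\neq x$ on it, close to $x$, and put $\varphi_x=s(x_1)-\dist(x_1,\cdot)$. If $x\in\partial S$, let $\omega\le\pi/2$ be the angle between the final velocity and $\eta$. Reaching the boundary at a small distance $d$ before $x$ and continuing along it changes the final value by $(\sin\omega-k(s(x)))d$ to first order. Hence $\sin\omega\le k(s(x))<1$. So the segment is transverse to $\partial S$, the function $\varphi_x$ is smooth near $x$, and (1) holds.

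Suppose the route ends with a fast arc. Stopping earlier or going on gives a smooth function $\varphi\le s$ on $\partial S$ near $x$, with $\varphi(x)=s(x)$ and $|\dot\varphi|=k(\varphi)<1$. Extend it by characteristics to a solution of $|\nabla\varphi_x|=1$ with $\partial_\eta\varphi_x>0$. The characteristics are slow pieces, so $\varphi_x\le s$, and (2) holds.

Finally, suppose the constant route is optimal, as it is when $x\in\Gamma$. Then $s_0$ touches $s|_{\partial S}$ from below at $x$, so $|\dot s_0(x)|\le k(s(x))<1$. We extend $s_0$ in the same way and obtain (3). On $\Gamma$ we have $\dot s_0=0$.
\end{proof}

The following smoothing uses a patching device due to Richberg \cite{Ri}.

\begin{lemma}\label{smooth}
There are smooth functions $u_j$ on $S$ with $s<u_j\le s+2\eps_1$ and the following properties.
\begin{enumerate}
\item[(i)] $|\nabla u_j|$ is bounded, and $\nabla^2u_j$ is bounded below, uniformly in $j$.
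\item[(ii)] Near almost every $y\in S$, and near almost every $y\in\partial S$, the $u_j$ converge in $C^2$ to a function $f$ with $\nabla^2f(\nu,\nu)\ge-4\eps_1$ at $y$. The $1$-jet of $f$ at $y$ is within $\eps_1$ of that of some $\varphi_x$ at $x$. Here $x\in\partial S$ if $y\in\partial S$, and $x\in\Gamma$ if $y\in\Gamma$.
\item[(iii)] Every local maximum of $u_j$ on $S$ lies on $\partial S$ and has value at least $l-2\eps_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a small ball $B_x$ of radius $r_x\le\eps_1$ about $x$, put
\[
f_x=\varphi_x+\eps_1\big(\tfrac12r_x^2-\dist(x,\cdot)^2\big).
\]
Then $f_x>s$ near $x$, and $f_x<s$ at distances from $\frac34r_x$ to $r_x$. Modifying $f_x$ near $\partial B_x$, we extend it smoothly to $S$ with $f_x<s$ at all distances at least $\frac34r_x$. From now on $B_x$ is the ball of radius $\frac34r_x$.

Since $|\nabla\varphi_x|\equiv1$, we have $\nabla^2\varphi_x(\nu,\nu)=0$. We can therefore choose $r_x$ so small that $f_x$ satisfies the estimates in (ii) on $B_x$. We also require that $B_x$ miss $\partial S$ if $x\notin\partial S$, and miss $\Gamma$ if $x\notin\Gamma$. On $\overline{B_x}\cap\partial S$ we arrange that $\partial_\eta f_x<0$ in case (1), that $\dot f_x\ne0$ in case (2), and that $f_x>l-2\eps_1$ in case (3).

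Finitely many of the sets $\{f_x>s\}$ cover $S$. Call the corresponding functions $f_i$ and the balls $B_i$. By Sard's theorem, after subtracting tiny constants, the sets $\{f_i=f_{i'}\}$ with $i\neq i'$ are null in $S$ and in $\partial S$. Put
\[
u_j=j^{-1}\log\sum_ie^{jf_i},\qquad w_i=e^{j(f_i-u_j)} .
\]
Then $\sum_i w_i=1$, $\nabla u_j=\sum_i w_i\nabla f_i$, and
\[
\nabla^2u_j=\sum_iw_i\nabla^2f_i+j\sum_iw_i(\nabla f_i-\nabla u_j)^{\otimes2}.
\]
Outside $B_i$ the weight $w_i$ is exponentially small in $j$. For large $j$, the bounds on $u_j$ and properties (i) and (ii) follow.

At an interior critical point, $\Delta u_j\ge j/2-C>0$, so it is not a local maximum. Suppose that $y\in\partial S$ is a local maximum with $u_j(y)<l-2\eps_1$. Then $y$ lies in no ball of type (3). From $\dot u_j(y)=0$ and $\ddot u_j(y)\le0$ we get $\sum_i w_i\dot f_i^2=O(1/j)$. So the indices of type (2) have total weight $O(1/j)$, and those of type (1) dominate. Hence $\partial_\eta u_j(y)<0$ for large $j$, which is impossible at a local maximum.
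\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
We first choose $l$. In case (a), define $t_0\ge0$ by $F(t_0)=\max\{-T,0\}$. Let $s^l$ be defined like $s$, but using only routes that start in $\Gamma$ with value $l$. Final values depend in a Lipschitz way on initial ones. So $s^l\le s\le s^l+O(\eps_1)$, and $\min s^l$ is continuous in $l$. We may therefore choose $l\in[t_0+\eps,t_0+\eps+\diam S]$ with $\min s^l=t_0+\eps$.

In case (b), $k\ge k_0:=\frac12\sqrt{1-T^2}$ for small $\eps$, and we take $l=k_0D/2$. Then $u_j<0$ at distance at least $D$ from $\Gamma$. In particular $\min u_j<0$, and \eqref{surfhyp} holds wherever $G(u_j)>0$.

Write $u=u_j$. Let $\alpha^\flat(t)=\alpha(t)$ for $t\le l-4\eps_1$, and $\alpha^\flat(t)=\pi$ otherwise. Let $\#(t)$ be the number of points of $\partial S\cap\{u=t\}$. We claim that, for regular values $t>u_0$,
\begin{equation}\label{top}
2\pi\chi(O_t)-\alpha^\flat(t)\,\#(t)\le2\pi-2\alpha^\flat(t).
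\end{equation}
If $t>l-4\eps_1$, then by (iii) each component of $O_t$ that is a disc has at least two corners, and \eqref{top} follows. If $t\le l-4\eps_1$, then by (iii) each component of $O_t$ meets the connected set $\{s\ge l-4\eps_1\}\subset O_t$. So $O_t$ is connected and contains $\Gamma$. If $\#(t)\ge2$, we use $\chi(O_t)\le1$. If $\#(t)=0$, the boundary of $O_t$ contains both a component of $\partial S$ and a level circle, so $\chi(O_t)\le0$. This proves the claim.

Lemma \ref{GB} and \eqref{top} give
\begin{multline}\label{key}
\int_{\partial S}\mathcal B+\int_S\Big(G'\nabla^2u(\nu,\nu)+\tfrac{N(N-1)}2G\,(|\nabla u|^2-1)\Big)\\
\le2\pi G(u_0)+2\int_{u_0}^{\infty}(\pi-\alpha^\flat)G'\,dt,
\end{multline}
where
\[
\mathcal B=GH_\psi-G'\partial_\eta u+G'\big(\alpha_u-\alpha^\flat(u)\big)|\dot u| .
\]
We let $j\to\infty$ and then $\eps_1\to0$. By (i), (ii) and Fatou's lemma, the lower limit of the integral over $S$ is nonnegative. The integral of $\mathcal B$ over $\Gamma$ tends to $G(l)\int_\Gamma H_\psi-G'(l)|\Gamma|$. The points of $\partial S\setminus\Gamma$ where $u\geq l-5\eps_1$, or where case (3) occurs, have measure $O(\eps_1)$ and are negligible.

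At the remaining boundary points with $G>0$ we have $GH_\psi\ge G'T/F\ge-G'\cos\alpha$. For $T<0$ this uses $F\ge-T$, which holds by the choice of $t_0$. So, up to an error that vanishes in the limit, $\mathcal B\ge G'\,\mathsf b(\alpha_u)$, where
\[
\mathsf b(\omega)=\cos\omega-\cos\alpha+(\omega-\alpha)\sin\omega,\qquad \mathsf b'(\omega)=(\omega-\alpha)\cos\omega .
\]
If $\alpha\le\pi/2$, then $\mathsf b\ge0$ on $[0,\pi/2]$. If $\alpha=\pi/2+d$ with $d>0$, then $\mathsf b(\alpha)=0$, the function $\mathsf b$ decreases on $[0,\pi-\alpha]$, and
\[
\mathsf b(\pi-\alpha)=2(\sin d-d\cos d)\ge0 .
\]
Thus $\mathsf b\ge-C\eps$ in both cases (1) and (2) of Lemma \ref{support}, with $C$ independent of $\eps$.

In case (a), $\alpha=0$ on $(0,t_0)$, so \eqref{key} yields
\[
G(l)\int_\Gamma H_\psi-G'(l)|\Gamma|\le2\pi G(l)-2\int_0^l\alpha G'\,dt+C\eps .
\]
Divide by $G(l)\ge1$ and substitute $r=\cosh(Nt/2)^{2/N}$, so that $G=r^{N-1}$ and $F=F_r$. Letting $\eps\to0$ proves (a). In case (b) we get
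\[
\int_\Gamma\big(H_\psi-(N-1)\big)\le\frac{N-1}{l^2}|\Gamma|+\frac2{G(l)}\int_0^l(\pi-\alpha)G'\,dt .
\]
The last term tends to $2(\pi-\alpha_T(1))=2\vartheta_0$ as $l\to\infty$.
\end{proof}

\section{Marginally trapped hypersurfaces and dimension descent}\label{descent}

The first lemma is the slicing argument of Schoen--Yau \cite{SY2}, in the free boundary form used in \cite{BH}.

\begin{lemma}\label{slice}
Let $Y$ be a compact oriented Riemannian $k$-manifold with boundary, where $3\le k\le7$ and $k<N$. Let $\psi:Y\to\R$ and $\theta:Y\to\R/\Z$ be smooth. Let $\Upsilon$ be a closed $(k-2)$-form on $\partial Y$ with $\int_{\partial Y}\Upsilon\wedge d\theta\ne0$. Then there are a compact, connected, oriented, properly embedded hypersurface $Y'\subset Y$ and a function $\psi'$ on $Y'$ such that
\[
\int_{\partial Y'}\Upsilon\ne0,\qquad R_{N,\psi'}\ge R_{N,\psi}\ \text{ in }Y',\qquad H_{\psi'}=H_\psi\ \text{ on }\partial Y'.
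\]
\end{lemma}

\begin{proof}
Minimize $\int e^\psi$ in the relative homology class dual to $d\theta$. The minimizer is smooth and meets $\partial Y$ orthogonally \cite{Gr}. One of its components $Y'$ has $\int_{\partial Y'}\Upsilon\ne0$. Let $\nu$ be its unit normal and $A$ its second fundamental form, so that $\tr A=-\partial_\nu\psi$. By stability there is $v>0$ with
\[
-\Delta v-\langle\nabla\psi,\nabla v\rangle\ge\big(\mathrm{Ric}(\nu,\nu)+|A|^2-\nabla^2\psi(\nu,\nu)\big)v,\qquad\partial_\eta v=A_{\partial Y}(\nu,\nu)v .
\]
Put $\psi'=\psi+\log v$. The boundary identity is immediate. With gradients taken on $Y'$, the Gauss equation gives
\[
R_{N,\psi'}-R_{N,\psi}\ge|A|^2+\frac{(\tr A)^2+|\nabla\psi|^2}{N-k}+|\nabla\log v|^2-\frac{|\nabla\psi'|^2}{N-k+1},
\]
which is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

When $h\ne0$ the first step uses the existence theorem of Andersson--Metzger \cite{AM} and Eichmair \cite{Ei}, as stated in \cite[Theorem 3.3]{AEM}. Let $\D$ be a compact connected domain in a boundaryless initial data set of dimension at most $7$. Suppose that $\partial\D$ is the disjoint union of nonempty hypersurfaces $\partial_\pm\D$ such that, for the outward unit normal $\nu$,
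\begin{equation}\label{barrier}
H_{\partial_\pm\D}\pm\tr_{\partial_\pm\D}h>0 .
\end{equation}
Then $\D$ contains a smooth closed stable MOTS $\widehat Y$ separating $\partial_-\D$ from $\partial_+\D$. It is a $C$-almost minimizing boundary, with $C$ controlled by $\sup|h|$. Stability implies \cite{GS} that, for all functions $f$ on $\widehat Y$,
\begin{equation}\label{stab}
\int_{\widehat Y}2|\nabla f|^2+\big(R_{\widehat Y}+n(n-1)\big)f^2\ge2\int_{\widehat Y}\big(\rho+J(\nu)\big)f^2,
\end{equation}
where $\nu$ is the normal of $\widehat Y$ pointing towards $\partial_+\D$. The MOTS bounds a blow-up set of solutions of the regularized Jang equation, and these solutions are canonically determined by the data and by the distance to $\partial_\pm\D$. So this set is invariant under any symmetry of $(\D,\partial_\pm\D,g,h)$.

We need a version with boundary. Stable free boundary MOTS were introduced in \cite{ALY}. We avoid their existence theory by doubling and smoothing, in the manner of \cite{Mi}.

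\begin{definition}
Let $(\Omega,g,h)$ be an initial data set with boundary, and let $\beta$ be a function on $\partial\Omega$. A compact connected domain $\D\subset\Omega$ is \emph{$\beta$-admissible} if its frontier is the disjoint union of nonempty hypersurfaces $\partial_\pm\D$ that are transverse to $\partial\Omega$ and satisfy \eqref{barrier} and
\begin{equation}\label{angle}
\langle\nu,\eta\rangle<\pm\tanh\beta\quad\text{on }\partial_\pm\D\cap\partial\Omega .
\end{equation}
\end{definition}

\begin{proposition}\label{mots}
Let $3\le n\le7$, let $\D$ be $0$-admissible, and let $\eps>0$. There is a compact, oriented, properly embedded hypersurface $Y\subset\D$, homologous to $\partial_+\D$ relative to $\partial\Omega$, with the following property. It carries a metric within a factor $1+\eps$ of the induced one and a function $\psi$ such that, for some $N\in(n,n+\eps)$,
\[
R_{N,\psi}\ge-n(n-1)+2(\rho-|J|)-\eps\ \text{ in }Y,\qquad H_\psi\ge H_{\partial\Omega}-|p(w)|-\eps\ \text{ on }\partial Y .
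\]
Here $w$ is the unit normal of $\partial Y$ in $\partial\Omega$.
\end{proposition}

\begin{proof}
Fix an even smooth function $\phi$ with $\phi(t)=|t|$ for $|t|\ge1$ and $\phi''>0$ on $(-1,1)$. Put $\phi_j(t)=\phi(jt)/j$. Near $\partial\Omega$ write $g=dt^2+g_t$, where $t$ is the distance to $\partial\Omega$. On the double of $\Omega$ define
\[
g_j=dt^2+g_{\phi_j(t)},\qquad h_j=h_{tt}\,dt^2+2\phi_j'\,h_{tA}\,dt\,dy^A+h_{AB}\,dy^Ady^B,
\]
with the components of $h$ evaluated at $\phi_j(t)$. These data are smooth and invariant under reflection, and they agree with $(g,h)$ for $t\ge1/j$. The $g_j$ are uniformly Lipschitz and the $h_j$ are uniformly bounded. For $|t|\le1/j$, isolating the terms that contain $\phi_j''$ gives
\begin{equation}\label{spike}
\rho_j=\phi_j''H_{\partial\Omega}+O(1),\qquad J_j=-\phi_j''\,p+O(1).
\end{equation}

Write $\D=\{\mathsf f\le0\}$ near $\partial_\pm\D$, and replace $\mathsf f(t,y)$ by $\mathsf f(\phi_j(t),y)$. By \eqref{angle} and transversality, $\partial_t\mathsf f>0$ and $\partial_y\mathsf f\ne0$ near $\partial_\pm\D\cap\partial\Omega$. The left-hand side of \eqref{barrier} for the new hypersurface is then at least $c\phi_j''$ plus a bounded term. That term is close to the original left-hand side when $|\phi_j'|$ is close to $1$, and elsewhere $\phi_j''\ge cj$. So \eqref{barrier} holds for large $j$. The same is true for the level sets in a fixed neighborhood of $\partial_\pm\D$.

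We obtain reflection invariant stable MOTS $\widehat Y_j$, which avoid this neighborhood by the maximum principle. They are uniformly almost minimizing. Since $n\le7$, a subsequence converges in $C^1$, with multiplicity one, to an embedded hypersurface \cite{Tam}. By symmetry, $\widehat Y_j$ meets $\{t=0\}$ orthogonally, and $Y_j=\widehat Y_j\cap\Omega$ has totally geodesic boundary in the metric induced by $g_j$. The $Y_j$ have collars that converge in $C^1$, and $\int_0^{1/j}\phi_j''=1$. Hence \eqref{spike} and the trace inequality give
\[
\int_{Y_j}\big(\rho_j+J_j(\nu)\big)f^2\ge\int_{Y_j}(\rho-|J|)f^2+\int_{\partial Y_j}\big(H_{\partial\Omega}-|p(w)|\big)f^2-o(1)\|f\|_{H^1}^2 .
\]

Apply \eqref{stab} to even functions. For large $j$ we get
\[
\int_{Y_j}(2+\eps_j)|\nabla f|^2+(R_{Y_j}-Q)f^2\ge2\int_{\partial Y_j}qf^2,\qquad 0<\eps_j\to0,
\]
where $Q$ and $q$ are smooth functions that exceed the two lower bounds in the statement. On each component, a first eigenfunction $v>0$ satisfies
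\[
-(2+\eps_j)\Delta v+(R_{Y_j}-Q)v\ge0,\qquad(2+\eps_j)\partial_\eta v=2qv .
\]
Take $\psi=(1+\eps_j/2)\log v$ and $N=n-1+(2+\eps_j)/(2-\eps_j)$. Then $R_{N,\psi}\ge Q$ and $H_\psi=q$.
\end{proof}

The next lemma, proved in the Appendix, reduces $\beta$-admissible domains to $0$-admissible ones. The boundary quantity it produces is closely related to the tilted DEC of Chai \cite{Ch}.

\begin{lemma}\label{boost}
Let $\beta$ be smooth with compact support and $|\beta|\le1/5$, and let $\D$ be $\beta$-admissible. Suppose that $\rho-|J|>-\sigma_0$ on the support of $\beta$, for a constant $\sigma_0$. Then $g$, $h$ and $\D$ can be modified in an arbitrarily small neighborhood of this support so that the following hold.
\begin{enumerate}
\item $\D'$ is $0$-admissible for $(g',h')$, and $\D'\cap\partial\Omega=\D\cap\partial\Omega$.
\item $g'\ge g/2$, and $g'=g$ on $T\partial\Omega$.
\item $\rho'-|J'|>-\sigma_0$ in the modified region.
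\item $H'=H\cosh\beta+(\tr_{\partial\Omega}h)\sinh\beta$ and $p'=p+d\beta$ on $\partial\Omega$.
\end{enumerate}
\end{lemma}

\section{The proof of the mass inequality}\label{proofmain}

In this section we prove Theorem \ref{main}. Put
\[
m=-\frac{E}{2L|\T|},\qquad m_*=\frac{\ell_+(T)^n}{2L^n},
\]
except that we take $m_*=0$ if the two sides lie in different components of $\Sigma$. Suppose, for a contradiction, that $m>m_*$. We fix a small $\sigma>0$ and then let $\delta\to0$. Constants $C,C_i,c>0$ depend on the data but not on $\sigma$ or $\delta$. The symbols $O$ and $o$ refer to $\delta\to0$ with $\sigma$ fixed. Let $\bar p=\bar p_Ady^A$ be the average of $\mathfrak p$ over $X$.

We begin by cutting off the end. The idea of making the mean curvature nearly constant by solving a Poisson equation is taken from \cite{BH}.

\begin{proposition}\label{face}
For small $\delta$ there is a hypersurface $\mathcal F=\{z=\delta e^{-\delta^{n-2}v}\}$, with $v$ bounded in $C^1$, which cuts off the end. On the remaining region, $h$ can be modified by $O(\delta^{n-1})$, within $\{z\le3\delta\}$ and away from $\Sigma$, so that:
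\begin{enumerate}
\item $\rho-|J|\ge-o(\delta^n)$;
\item $H-|p-\delta^{n-1}\bar p|\ge n-1+(m-C\sigma)\delta^n$ on $\mathcal F$;
\item along $\mathcal F\cap\Sigma$, the angle between the two outward normals is within $C\sigma\delta^{n-1}$ of $\vartheta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a small $d>0$ with $d^{1-\tau}\le\sigma$, and put $X^d=[d,L-d]\times\T$. Choose a smooth function $\mathfrak e'$ and a smooth $1$-form $\mathfrak q$, compactly supported in the interior of $X$ and bounded by $C\min\{x,L-x\}^{-\tau}$, such that
\[
\int_X\mathfrak q_A=0,\qquad|\mathfrak e'-\mathfrak e|+|\mathfrak q-(\mathfrak p-\bar p)|\le C\sigma\ \text{ on }X^d .
\]
The average $\bar{\mathfrak e}'$ of $\mathfrak e'$ is then within $C\sigma$ of $-2m$.

There is a compactly supported symmetric tensor $Q$ with $\partial_BQ_{AB}=\mathfrak q_A$. Indeed, the average $\langle\mathfrak q\rangle$ of $\mathfrak q$ over $\T$ is handled by $Q_{xA}=Q_{Ax}=\int_0^x\langle\mathfrak q_A\rangle$. For the remainder $\mathfrak q'$, with indices $i,j$ on $\T$, take
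\[
Q_{xx}=0,\qquad Q_{xi}=\partial_i\Delta_\gamma^{-1}\mathfrak q'_x,\qquad Q_{ij}=\partial_iu_j+\partial_ju_i-(\dv_\gamma u)\gamma_{ij},
\]
where $\Delta_\gamma u_i=\mathfrak q_i'-\partial_xQ_{xi}$.

In the frame $e_0=-z\partial_z$, $e_A=z\partial_A$, a symmetric tensor $\mathsf B$ satisfies
\begin{align*}
(\dv_b\mathsf B)_A&=(e_0+n)\mathsf B_{0A}+e_B\mathsf B_{AB},\\
(\dv_b\mathsf B)_0&=(e_0+n-1)\mathsf B_{00}+e_A\mathsf B_{0A}-\mathsf B_{AA}.
\end{align*}
Let $\zeta=\zeta(z/\delta)$ be a cutoff equal to $1$ for $z\le2\delta$ and to $0$ for $z\ge3\delta$. Set
\[
\mathsf B_{0A}=-\delta^n\zeta\mathfrak q_A,\qquad\mathsf B_{AB}=z^{-1}\delta^n(e_0\zeta+n\zeta)Q_{AB}.
\]
Define $\mathsf B_{00}$ by the ordinary differential equation $(\dv_b\mathsf B)_0=0$, with $\mathsf B_{00}=0$ for $z\ge3\delta$. Then $\dv_b\mathsf B=0$, the tensor $\mathsf B$ vanishes near $\Sigma$, and $|\mathsf B|+|\nabla\mathsf B|=O(\delta^{n-1})$ for $z\ge\delta/2$. Replace $h$ by $h+\mathsf B-\frac1{n-1}(\tr_g\mathsf B)g$. This changes $J$ by $\dv_g\mathsf B$. So both $\rho$ and $J$ change by $O(\delta^{2n-2})$, which proves (1).

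Let $v_1$ solve $-\Delta v_1=\frac12(\mathfrak e'-\bar{\mathfrak e}')$ on $X$ with Neumann conditions, and extend it smoothly by reflection. Put
\[
\varsigma=(x^2+\delta^2)^{-\tau/2}+\big((L-x)^2+\delta^2\big)^{-\tau/2}.
\]
Let $v_2(x)$ vanish to first order at $L/2$ and solve $-v_2''=C_1\zeta_1\varsigma$. Here $\zeta_1(x)\in[0,1]$ is a cutoff equal to $1$ outside $X^d$ and to $0$ on $X^{2d}$. Then $|v_2'|\le CC_1\sigma$. Take $v=v_1+v_2$, so that $|\nabla^2v|=O(\delta^{-\tau})$. The graph $\mathcal F$ has slope $O(\delta^{n-1})$, and
\[
H_{\mathcal F}=H_z-\delta^n\Delta v+O(\delta^{2n-2-\tau}).
\]
The error is $o(\delta^n)$, because $n\ge3$ and $\tau<1$. Over $X^d$ it follows that
\[
H_{\mathcal F}\ge n-1+(m-C\sigma)\delta^n,\qquad p(e_A)=\delta^n(\mathfrak p_A-\mathfrak q_A)+o(\delta^n),
\]
which gives (2) there. Outside $X^d$, the term $-\delta^nv_2''$ equals $C_1\delta^n\varsigma$. All other contributions to $H-(n-1)$ and $p-\delta^{n-1}\bar p$ are bounded by $C\delta^n\varsigma$, by \eqref{decay}. So (2) holds there too, once $C_1$ is large.

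Finally, $b(e_0,\eta)=T$ on the sides, and $|\partial_xv|\le C\sigma$ along $\mathcal F\cap\Sigma$. The difference $g-b$ changes the angle by $O(\delta^{n-\tau})$. This proves (3).
\end{proof}

\subsection*{Rounding the edges}
Let $d_1$ and $d_2$ be the signed distances to $\mathcal F$ and $\Sigma$, negative on the inside and extended across the two edges $\mathcal F\cap\Sigma$. With $\phi$ as in the proof of Proposition \ref{mots}, put
\[
d_\eps=\frac{d_1+d_2}2+\frac\eps2\,\phi\Big(\frac{d_1-d_2}\eps\Big),\qquad
\mu=\frac12+\frac12\,\phi'\Big(\frac{d_1-d_2}\eps\Big).
\]
Here $\eps$ is small compared with every quantity depending on $\delta$. Replacing the cut-off region by $\{d_\eps\le0\}$ near the edges gives a manifold $\Omega$ with smooth boundary. The function $\mu$ extends to $\partial\Omega$. It equals $1$ on what remains of $\mathcal F$, equals $0$ on what remains of $\Sigma$, and lies in $(0,1)$ on two thin \emph{strips}. We call the closure of $\{\mu>0\}$ the \emph{band}.

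We have $\nabla d_\eps=\mu\nabla d_1+(1-\mu)\nabla d_2$. If $\vartheta$ is the angle between $\nabla d_1$ and $\nabla d_2$, then on the strips
\[
H=\frac{\sin\vartheta}{|\nabla d_\eps|^2}\,|d\mu|+H_0,\qquad
H_0=\frac{\tr_{\partial\Omega}\big(\mu\nabla^2d_1+(1-\mu)\nabla^2d_2\big)}{|\nabla d_\eps|},
\]
where $d\mu$ is taken along $\partial\Omega$. Define $\Theta$ by
\[
\Theta(0)=0,\qquad\Theta'(\mu)=\frac{\sin\vartheta_0}{\mu^2+(1-\mu)^2+2\mu(1-\mu)T}.
\]
Then $\Theta(1)=\vartheta_0$ and $\Theta'\ge\sin\vartheta_0$. By Proposition \ref{face}(3),
\begin{equation}\label{strip}
H\ge(1-C\sigma\delta^{n-1})\,\Theta'(\mu)|d\mu|+H_0 .
\end{equation}
As $\eps\to0$, the term $H_0$ stays bounded, while $|d\mu|\to\infty$ uniformly for $\mu$ in compact subsets of $(0,1)$.

\subsection*{The boost and the barriers}
Rational directions are dense. So there are a primitive homomorphism $\theta:\T\to\R/\Z$ and a number $P>0$ with
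\[
|\bar p-\bar p_xdx+Pd\theta|\le\sigma .
\]
Complete $\theta$ to a basis $\theta,\theta_2,\dots,\theta_{n-2}$ of $\mathrm{Hom}(\T,\R/\Z)$. By hypothesis these maps extend smoothly to $M$. Pass to the infinite cyclic cover $\widetilde\Omega$ on which $\theta$ is real valued, and put
\[
a=\delta^{n-1}(P\theta-\bar p_xx),\qquad\beta=\mu a .
\]
By Proposition \ref{face}(2),
\begin{equation}\label{cancel}
H-|p+da|\ge n-1+(m-C\sigma)\delta^n\quad\text{on }\mathcal F .
\end{equation}

Fix a small constant $a_0\le1/10$, to be specified below independently of $\sigma$ and $\delta$. Let $\xi=\theta/|d\theta|_\gamma$, and let $\xi_0$ be the value of $\xi$ at which $\delta^{n-1}P\theta=a_0$. Let $\varpi\ge0$ be a smooth convex nonincreasing function such that
\[
\varpi=0\ \text{ on }[1,\infty),\qquad0<\varpi(0)<\tfrac13,\qquad\sup\varpi''<2,\qquad\varpi'(t)<2t\ \text{ for }|t|\le|\lambda| .
\]
A smoothing of $(1-\epsilon)\max\{\frac12-t,0\}^2$, with $\epsilon$ small, will do. For a large constant $A$, define on the end
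\[
\Psi_\pm=\Big(\frac z{A\delta}\Big)^2+\varpi\Big(\frac x{A\delta}\Big)+\varpi\Big(\frac{L-x}{A\delta}\Big)+\varpi\Big(\frac{\pm\xi-\xi_0}{A\delta}\Big).
\]
Let $U_\pm=\{\Psi_\pm<c_\pm\}$, where $c_\pm\in[\frac9{10},1]$ is a regular value of $\Psi_\pm$ on $\partial\widetilde\Omega$. The set $U_\pm$ contains the part of the band with $\pm\xi\ge\xi_0$. Its frontier meets the band only where $\pm a=a_0+o(1)$. So the part $\mathcal K$ of the band outside $U_+\cup U_-$ is compact, and $|a|\le2a_0$ on it.

\begin{lemma}\label{walls}
If $A$ is large and $\delta$ is small, the frontier of $U_\pm$ satisfies \eqref{barrier} and \eqref{angle}, with the sign $\pm$ and with $\nu$ pointing into $U_\pm$.
\end{lemma}

\begin{proof}
Divide all coordinates by $A\delta$, which preserves the form of $b$. In these coordinates $1/(2A)\le z\le1$ on the frontier. The Euclidean gradient $D\Psi_\pm$ is bounded above there and, by convexity, also below, uniformly in $A$ and $\delta$.

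In the metric $b$, the shape operator of the frontier is the compression to its tangent space of
\[
\frac{z}{|D\Psi_\pm|}\,\big(2\,\mathrm{Id}-D^2\Psi_\pm\big).
\]
The form $2\,\mathrm{Id}-D^2\Psi_\pm$ is nonnegative, and it is uniformly positive in the two directions $x$ and $\xi$. So the mean curvature is at least $c/A$. Since $g-b$, its first derivatives and $h$ are $O(\delta^{n-1})$ on the frontier, \eqref{barrier} follows.

On the side $x=-\lambda z$ we find, in the metric $b$,
\[
\langle\nu,\eta\rangle=\frac{\varpi'(x)-2x}{\sqrt{1+\lambda^2}\,|D\Psi_\pm|}\le-c,
\]
and the other side is symmetric. On $\mathcal F$ we have $\langle\nu,\eta\rangle=2z/|D\Psi_\pm|+o(1)\le C/A$. Hence $\langle\nu,\eta\rangle\le C\mu/A-c(1-\mu)$ along the whole intersection of the frontier with $\partial\widetilde\Omega$. There $\pm\tanh\beta\ge\mu a_0/2$. So \eqref{angle} holds once $C/A<a_0/2$.
\end{proof}

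We now estimate the boundary term. For a unit vector $w$ tangent to $\partial\widetilde\Omega$, put
\[
q(w)=H\cosh\beta+(\tr_{\partial\Omega}h)\sinh\beta-|(p+d\beta)(w)| .
\]
We write $|\cdot|_w$ for the norm of the restriction of a $1$-form to $w^\perp\subset T\partial\widetilde\Omega$.

\begin{lemma}\label{bdry}
There are $\mu_0>0$ and a smooth function $\Xi$ on $\mathcal K_0=\mathcal K\cap\{\mu\ge\mu_0\}$ with the following properties, for all $w$.
\begin{enumerate}
\item $q(w)\ge(n-1)T-\delta^{n+1}$ on $\partial\widetilde\Omega\setminus(U_+\cup U_-)$.
\item $q(w)\ge n-1+\sigma\delta^n+|d\Xi|_w$ on $\mathcal K_0$.
\item Every value of $\Xi$ on $\{\mu=\mu_0\}$ in the right strip exceeds every value on $\{\mu=\mu_0\}$ in the left strip by at least $2\vartheta_0+(mL-C\sigma)\delta^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\mu=0$, the boundary DEC gives $q\ge(n-1)T$. Where $\mu=1$, we have
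\[
H(\cosh a-1)\ge a^2,\qquad|(\tr_{\partial\Omega}h)\sinh a|\le\tfrac12a^2+O(\delta^{2n-2}).
\]
Together with \eqref{cancel}, this gives
\begin{equation}\label{qface}
q\ge n-1+(m-C\sigma)\delta^n+\tfrac12a^2 .
\end{equation}

On the strips $d\beta=a\,d\mu+\mu\,da$. Put
\[
q_0=H_0\cosh\beta+(\tr_{\partial\Omega}h)\sinh\beta-|p+\mu\,da| .
\]
This is bounded as $\eps\to0$. By continuity we can choose $\mu_0\le\delta^n$ so that, for small $\eps$, we have $q_0\ge(n-1)T-\delta^{n+1}$ where $\mu\le\mu_0$, and $q_0$ satisfies \eqref{qface} where $\mu\ge1-\mu_0$. For $\kappa\ge|a|$, the Cauchy--Schwarz inequality gives
\[
\kappa|d\mu|-|a|\,|d\mu(w)|\ge\sqrt{\kappa^2-a^2}\;|d\mu|_w .
\]
Hence \eqref{strip} yields
\begin{equation}\label{qstrip}
q(w)\ge\big(1-C_2\sigma\delta^{n-1}-C_2a^2\big)|d\Theta(\mu)|_w+\sigma\delta^{n-1}|d\Theta(\mu)|+q_0 .
\end{equation}
Here $a_0$ is chosen so that $4a_0\le\sin\vartheta_0$ and $8C_2a_0^2\le1$. This proves (1) where $\mu\le\mu_0$. Elsewhere (1) will follow from (2).

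Let $\widehat\Theta$ equal $\Theta(\mu)-\vartheta_0$ on the left strip, $0$ where $\mu=1$, and $\vartheta_0-\Theta(\mu)$ on the right strip. Fix a smooth function $Z(x)$ equal to $-1$ near $0$ and to $1$ near $L$. Define
\[
\Xi=\big(1-C_2\sigma\delta^{n-1}-C_2a^2\big)\widehat\Theta+C_2\vartheta_0a^2Z(x)+(m-C_3\sigma)\delta^{n-1}x .
\]
Apart from the term containing $d\widehat\Theta$, the differential $d\Xi$ has norm at most
\[
O(\delta^n)|a|+O(\delta)a^2+(m-C_3\sigma)\delta^n(1+o(1))\le\tfrac12a^2+(m-C_3\sigma)\delta^n+o(\delta^n).
\]
For $C_3$ large, (2) now follows from \eqref{qface} and \eqref{qstrip} where $\mu\ge1-\mu_0$. Where $\mu_0\le\mu\le1-\mu_0$, it follows because the middle term in \eqref{qstrip} tends to infinity as $\eps\to0$.

On $\{\mu=\mu_0\}$ the terms in $a^2$ cancel up to $O(\mu_0)$, and $x$ is within $O(\delta)$ of $0$ or $L$. This gives (3).
\end{proof}

\subsection*{Conclusion}
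Choose $D$ so large that $\epsilon(D)\le\delta^{n+1}$ in Theorem \ref{surf}, for all parameters near $(n,T)$. Let $\mathcal N$ be the closed $4D$-neighborhood of $\mathcal K$ in $\widetilde\Omega$. It is compact, by completeness. We are free to alter everything outside $\mathcal N$, and we do so in three steps.

First, replace $\Omega$ by a compact connected subdomain with smooth boundary, keeping a neighborhood of the image of $\mathcal N$. Then $\theta$ is proper on $\widetilde\Omega$. Second, truncate $\widetilde\Omega\setminus(U_+\cup U_-)$ at large positive and negative values of $\theta$. This gives a compact connected domain $\D$ with smooth frontier $\partial_\pm\D\subset\{\pm\theta>0\}$. We bend the new parts of the frontier near $\partial\widetilde\Omega$, so that they meet it transversally and with $\langle\nu,\eta\rangle<0$. Third, add to $h$ a function times $g$, supported outside $\mathcal N$ and with the sign of $\theta$, so large that \eqref{barrier} holds on the new parts as well.

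Cut off $\beta$ outside a small neighborhood of $\mathcal K$. By Lemma \ref{walls}, $\D$ is $\beta$-admissible. Apply Lemma \ref{boost} with $\sigma_0=o(\delta^n)$, and then Proposition \ref{mots} with an error as small as we please. We obtain $Y$, $\psi$ and $N$, with $N$ arbitrarily close to $n$. The metric of $Y$ is at least $g/4$, and it is arbitrarily close to $g$ along $\partial Y$. In $\mathcal N$,
\begin{equation}\label{onY}
R_{N,\psi}\ge-n(n-1)-o(\delta^n),\qquad H_\psi\ge q(w)-\delta^{n+1}.
\end{equation}

Let $\zeta_2(x)$ increase from $0$ to $1$, with derivative supported in $(L/3,2L/3)$. Let $\omega$ be the closed $1$-form on $\partial\widetilde\Omega$ that equals $d\zeta_2$ on the band and vanishes elsewhere. The form $\omega\wedge d\theta_2\wedge\dots\wedge d\theta_{n-2}$ has integral $\pm1$ over the boundary of $\partial_+\D$, and hence over $\partial Y$. Applying Lemma \ref{slice} $n-3$ times, we reach a connected surface $S\subset Y$. It has a weight, still called $\psi$, that satisfies \eqref{onY}, and $\int_{\partial S}\omega\ne0$.

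Some component of $\partial S$ thus has nonzero $\omega$-period. It must contain an arc $\Gamma\subset\mathcal K_0$ that joins the two ends $\{\mu=\mu_0\}$. For small $\delta$,
\[
|\Gamma|\ge\Lambda:=(1-\sigma)L/\delta .
\]
The arc is tangent to $w^\perp$. So parts (2) and (3) of Lemma \ref{bdry} give
\begin{equation}\label{lower}
\int_\Gamma\big(H_\psi-(n-1)\big)\ge2\vartheta_0+(mL-C\sigma)\delta^{n-1}+(\sigma-o(1))\delta^n|\Gamma| .
\end{equation}

The points of $S$ within distance $2D$ of $\Gamma$ lie in $\mathcal N$. By \eqref{onY} and Lemma \ref{bdry}(1), we can multiply the metric by a constant $1+o(\delta^n)$ so that \eqref{surfhyp} holds with a tension $T'=T+o(\delta^n)$. The constant and $T'$ can be chosen independently of $N\in(n,n+\delta^{n+1})$. The rescaling does not change $\int_\Gamma H_\psi$. Take $N$ so close to $n$ that $\Phi_{N,T'}(\Lambda)\le\Phi_{n,T'}(\Lambda)+\delta^n$. Then Theorem \ref{surf} and Lemma \ref{Phi} yield
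\begin{equation}\label{upper}
\int_\Gamma\big(H_\psi-(n-1)\big)\le2\vartheta_0+\big(m_*L(1-\sigma)^{1-n}+o(1)\big)\delta^{n-1}+o(\delta^n)|\Gamma| .
\end{equation}

If the two sides lie in different components of $\Sigma$, then $\omega$ is exact on the boundary as it was before the truncation. The component of $\partial S$ that contains $\Gamma$ must then leave $\mathcal N$. So case (b) of Theorem \ref{surf} applies, and \eqref{upper} does hold with $m_*=0$.

Comparing \eqref{lower} with \eqref{upper} and letting $\delta\to0$, we get $m\le m_*+C\sigma$. For small $\sigma$ this contradicts $m>m_*$, and Theorem \ref{main} is proved. \qed

\section{Appendix: boosting the boundary}

Here we prove Lemma \ref{boost}. Extend the data and $\partial_\pm\D$ slightly beyond $\partial\Omega$. Near the support of $\beta$, consider the Lorentzian metric
\[
\overline g=-dx_0^2+g+2x_0h+x_0^2\,\mathsf k ,
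\]
where $\mathsf k$ is a symmetric $2$-tensor on $\Omega$. The slice $x_0=0$ has future unit normal $\mathbf n=\partial_{x_0}$ and second fundamental form $h$. Put
\[
\mathcal T=\mathrm{Ric}_{\overline g}-\tfrac12R_{\overline g}\,\overline g-\big(\tfrac12n(n-1)+\sigma_0\big)\overline g .
\]
On the slice, $\mathcal T_{00}=\rho+\sigma_0$, and $\mathcal T_{0i}$ is $J_i$ up to sign. The spatial part of $\mathcal T$ is $\mathsf k-(\tr\mathsf k)g$ plus terms independent of $\mathsf k$. So we can choose $\mathsf k$ to make $\mathcal T_{ij}=J_iJ_j/(\rho+\sigma_0)$.

Since $\rho+\sigma_0>|J|$, the tensor $\mathcal T$ is then the square of a timelike $1$-form on the slice. Hence every spacelike hyperplane there satisfies $\rho'-|J'|>-\sigma_0$. By continuity, the same holds for hyperplanes of slope at most $1/2$ at points with small $|x_0|$.

Let $t$ be the distance to $\partial\Omega$, and extend $\beta$ to be independent of $t$. Let $\zeta$ be a compactly supported cutoff on $[0,\infty)$, equal to $1$ near $0$, with $|(t\zeta(t))'|\le2$. We take for $(g',h')$ the data induced on the graph
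\[
x_0=-t\,\zeta(t/t_1)\tanh\beta .
\]
For small $t_1$, this graph has slope at most $1/2$, lies close to the slice, and has the same boundary. This gives (2) and (3). Along $\partial\Omega$, its future unit normal and outward conormal are
\[
\mathbf n'=\cosh\beta\,\mathbf n+\sinh\beta\,\eta,\qquad\eta'=\sinh\beta\,\mathbf n+\cosh\beta\,\eta .
\]
Since $H'=\dv_{\partial\Omega}\eta'$ and $p'=\overline g(\overline\nabla\mathbf n',\eta')$, we obtain (4).

Finally, consider the null hypersurface issuing from $\partial_\pm\D$ in the direction $\mathbf n\pm\nu$, and let $\partial_\pm\D'$ be its intersection with the graph. By \eqref{barrier}, its expansion has the sign $\pm$ on the slice, and hence also nearby. The sign of the expansion at a point does not depend on the cross section. So \eqref{barrier} holds for $\D'$ when $t_1$ is small. The intersections with $\partial\Omega$ are unchanged, and so is transversality. Along $\partial\Omega$, the vector $\mathbf n'\pm\nu'$ is a positive multiple of $\mathbf n\pm\nu$. Thus $\langle\nu',\eta'\rangle$ has the sign of
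\[
\pm\,\overline g(\mathbf n\pm\nu,\eta')=\cosh\beta\,\big(\langle\nu,\eta\rangle\mp\tanh\beta\big),
\]
which is negative by \eqref{angle}. This proves (1). \qed

\begin{thebibliography}{HKLZ99}

\bibitem[ALY]{ALY} A. Alaee, M. Lesourd, S.-T. Yau, Stable surfaces and free boundary marginally outer trapped surfaces, arXiv:2009.07933.

\bibitem[ABdL]{ABdL} S. Almaraz, E. Barbosa, L. L. de Lima, A positive mass theorem for asymptotically flat manifolds with a non-compact boundary, \emph{Comm. Anal. Geom.} \textbf{24} (2016), 673--715.

\bibitem[AdL1]{AdL1} S. Almaraz, L. L. de Lima, The mass of an asymptotically hyperbolic manifold with a non-compact boundary, \emph{Ann. Henri Poincar\'e} \textbf{21} (2020), 3727--3756.

\bibitem[AdL2]{AdL2} S. Almaraz, L. L. de Lima, Rigidity of non-compact static domains in hyperbolic space via positive mass theorems, arXiv:2206.09768.

\bibitem[AdLM]{AdLM} S. Almaraz, L. L. de Lima, L. Mari, Spacetime positive mass theorems for initial data sets with noncompact boundary, \emph{Int. Math. Res. Not.} (2021), 2783--2841.

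\bibitem[ACG]{ACG} L. Andersson, M. Cai, G. J. Galloway, Rigidity and positivity of mass for asymptotically hyperbolic manifolds, \emph{Ann. Henri Poincar\'e} \textbf{9} (2008), 1--33.

\bibitem[AEM]{AEM} L. Andersson, M. Eichmair, J. Metzger, Jang's equation and its applications to marginally trapped surfaces, arXiv:1006.4601.

\bibitem[AM]{AM} L. Andersson, J. Metzger, The area of horizons and the trapped region, \emph{Comm. Math. Phys.} \textbf{290} (2009), 941--972.

\bibitem[BZ]{BZ} Y. Bi, J. Zhu, Positive scalar curvature obstructions via singular dimension descent, arXiv:2606.20528.

\bibitem[BH]{BH} S. Brendle, P.-K. Hung, Systolic inequalities and the Horowitz--Myers conjecture, arXiv:2406.04283.

\bibitem[BW]{BW} S. Brendle, Y. Wang, A dimension descent scheme for the positive mass theorem in arbitrary dimension, arXiv:2604.08473.

\bibitem[Ch]{Ch} X. Chai, A tilted spacetime positive mass theorem, arXiv:2304.05208.

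\bibitem[CH]{CH} P. T. Chru\'sciel, M. Herzlich, The mass of asymptotically hyperbolic Riemannian manifolds, \emph{Pacific J. Math.} \textbf{212} (2003), 231--264.

\bibitem[Ei]{Ei} M. Eichmair, The Plateau problem for marginally outer trapped surfaces, \emph{J. Differential Geom.} \textbf{83} (2009), 551--583.

\bibitem[FTT]{FTT} M. Fujita, T. Takayanagi, E. Tonni, Aspects of AdS/BCFT, arXiv:1108.5152.

\bibitem[GS]{GS} G. J. Galloway, R. Schoen, A generalization of Hawking's black hole topology theorem to higher dimensions, \emph{Comm. Math. Phys.} \textbf{266} (2006), 571--576.

\bibitem[Gr]{Gr} M. Gr\"uter, Optimal regularity for codimension one minimal surfaces with a free boundary, \emph{Manuscripta Math.} \textbf{58} (1987), 295--343.

\bibitem[HKLZ]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, The hyperboloidal and spacetime positive mass theorem in all dimensions, arXiv:2604.24746.

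\bibitem[HM]{HM} G. T. Horowitz, R. C. Myers, The AdS/CFT correspondence and a new positive energy conjecture for general relativity, \emph{Phys. Rev. D} \textbf{59} (1998), 026005.

\bibitem[Ma]{Ma} D. Maerten, Positive energy-momentum theorem for AdS-asymptotically hyperbolic manifolds, \emph{Ann. Henri Poincar\'e} \textbf{7} (2006), 975--1011.

\bibitem[Mi]{Mi} P. Miao, Positive mass theorem on manifolds admitting corners along a hypersurface, \emph{Adv. Theor. Math. Phys.} \textbf{6} (2002), 1163--1182.

\bibitem[Mia]{Mia} R.-X. Miao, Bound of Casimir effect by holography, arXiv:2412.04122.

\bibitem[MTU]{MTU} M. Miyaji, T. Takayanagi, T. Ugajin, Spectrum of end of the world branes in holographic BCFTs, arXiv:2103.06893.

\bibitem[Ri]{Ri} R. Richberg, Stetige streng pseudokonvexe Funktionen, \emph{Math. Ann.} \textbf{175} (1968), 257--286.

\bibitem[SY1]{SY1} R. Schoen, S.-T. Yau, On the proof of the positive mass conjecture in general relativity, \emph{Comm. Math. Phys.} \textbf{65} (1979), 45--76.

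\bibitem[SY2]{SY2} R. Schoen, S.-T. Yau, On the structure of manifolds with positive scalar curvature, \emph{Manuscripta Math.} \textbf{28} (1979), 159--183.

\bibitem[Ta]{Ta} T. Takayanagi, Holographic dual of a boundary conformal field theory, \emph{Phys. Rev. Lett.} \textbf{107} (2011), 101602.

\bibitem[Tam]{Tam} I. Tamanini, Boundaries of Caccioppoli sets with H\"older-continuous normal vector, \emph{J. Reine Angew. Math.} \textbf{334} (1982), 27--39.

\bibitem[Wa]{Wa} X. Wang, The mass of asymptotically hyperbolic manifolds, \emph{J. Differential Geom.} \textbf{57} (2001), 273--299.

\bibitem[Wi]{Wi} E. Witten, A new proof of the positive energy theorem, \emph{Comm. Math. Phys.} \textbf{80} (1981), 381--402.

\end{thebibliography}

\end{document}
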